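\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[square,numbers,compress]{natbib}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[title]{appendix}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\vc}{\mathbf}
\newcommand{\id}{\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{A short proof of the asymptotic bounds\\ for inertial particles with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Basset--Boussinesq memory force makes a small particle lose its initial velocity at an algebraic rate. Langlois, Farazmand and Haller quantified this effect in general flows through an upper envelope for the relative velocity in the Maxey--Riley equation. Here, we give a short, self-contained proof of their theorem, with the same constants and no added hypotheses. We write the relaxation kernel as a Gaussian average of ordinary exponentials, each read on a slowed clock. The kernel properties then come from one change of variables, and the envelope from a comparison with a particle of reduced drag. The proof also sums the convolution series in the original envelope and shows that it decays as $t^{-3/2}$. Global existence and uniqueness follow from a single contraction, for every Stokes number.
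\end{abstract}

\section{Introduction}
A small rigid sphere in a moving fluid feels, besides the instantaneous drag, a force that depends on its whole past. This is the Basset--Boussinesq memory term in the equation of Maxey and Riley \cite{MR}. It is a derivative of order $1/2$ of the velocity $\vc w$ of the particle relative to the fluid, and it places the Maxey--Riley (MR) equation outside the theory of ordinary differential equations.

In a fluid at rest the equation is linear and well understood. Gorenflo and Mainardi \cite{GM} solve it by inverting a Laplace transform, and Belmonte, Jacobsen and Jayaraman \cite{BJJ} prove that a settling sphere approaches its terminal velocity monotonically. Prasath, Vasan and Govindarajan \cite{PVG} later solved this and several other special flows by contour integration, after recasting the MR equation as a boundary condition for the heat equation.

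In a general flow the equation is nonlinear. Farazmand and Haller \cite{FH} constructed its local solutions. Langlois, Farazmand and Haller \cite{LFH} then found an explicit envelope for $|\vc w|$, which shows that $\vc w$ is eventually of the order of the Stokes number. This is their main result \cite[Theorem 3]{LFH}, and we know of no other proof of it. They also continued the local solutions to all times for small Stokes numbers \cite[Theorem 4]{LFH}. Crisan and Street \cite{CS} obtained global solutions without this restriction, using maximal solutions and a fractional Gronwall inequality.

The analysis of the envelope in \cite{LFH} has two stages. First, the relaxation kernel is expressed through Mittag-Leffler functions in three parameter ranges, while its positivity and monotonicity are taken from \cite{GM}. Second, the Gronwall inequality of Chu and Metcalf \cite{CM} produces an infinite series of convolution powers of this kernel. The series is estimated in two norms and shown to tend to zero, though no rate is derived for it.

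Here, we shorten both stages by treating the drag coefficient as a parameter. The series turns out to be the relaxation kernel of a particle with smaller drag. A single real integral, visibly positive, represents the kernel for all values of the drag. The complete proof of the envelope, kernel properties included, occupies Appendices \ref{app:kernel} and \ref{app:main}. Beyond elementary integration theory, it uses only the convolution and uniqueness theorems for the Laplace transform.

\section{Preliminaries}
\subsection{The MR equation in rescaled variables}
We adopt the formulation of \cite[Section 2]{LFH}. A particle of radius $a$ and density $\rho_p$ moves in a fluid of density $\rho_f$ that fills an open set $\mathcal D\subseteq\mathbb R^n$. The flow has length scale $L$, Reynolds number $\mathrm{Re}$ and dimensionless velocity $\vc u(\vc x,t)$, and $\vc g$ is the dimensionless gravity. Put
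\[
R=\frac{2\rho_f}{\rho_f+2\rho_p},\qquad \kappa=\sqrt{\frac{9R}{2}},\qquad
\epsilon=\frac{2\,\mathrm{Re}}{9R}\,\frac{a^2}{L^2},\qquad \sigma=\frac{a^2}{6L^2},
\]
so that $R\epsilon$ is the Stokes number. The flow acts on the particle through the fields
\[
\vc A=\vc u+\sigma\Delta\vc u,\qquad \vc M=\nabla\vc A,
\]
\[
\vc B=\Big(\frac{3R}{2}-1\Big)\Big(\frac{\mathrm D\vc u}{\mathrm Dt}-\vc g\Big)
+\sigma\Big(\frac{3R}{10}-1\Big)\frac{\mathrm D\Delta\vc u}{\mathrm Dt}-\sigma\vc M\Delta\vc u,
\]
where $\mathrm D/\mathrm Dt=\partial_t+\vc u\cdot\nabla$. We regard these fields as functions of position and of the fast time $\tau=(t-t_0)/\epsilon$. The particle position $\vc y$ and the relative velocity $\vc w=\id\vc y/\id t-\vc A$ obey
\begin{equation}\label{eq:MR}
\begin{split}
\frac{\id\vc y}{\id\tau}&=\epsilon\,[\vc w+\vc A(\vc y,\tau)],\\
\frac{\id\vc w}{\id\tau}+\kappa\frac{\id^{1/2}\vc w}{\id\tau^{1/2}}+\vc w&=\epsilon\,[-\vc M(\vc y,\tau)\vc w+\vc B(\vc y,\tau)],
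\end{split}
\end{equation}
with $\vc y(0)=\vc y_0$ and $\vc w(0)=\vc w_0$. The half-derivative is that of Riemann and Liouville, which multiplies Laplace transforms by $\sqrt s$.

\subsection{Set-up and assumptions}
Vectors carry the Euclidean norm $|\cdot|$ and matrices the corresponding operator norm $\|\cdot\|$. We write $(f*g)(\tau)=\int_0^\tau f(\tau-s)g(s)\,\id s$. Thus $f*1$ is the primitive of $f$ that vanishes at zero. The convolution of $j$ copies of $f$ is $f^{*j}$. For continuous functions of at most exponential growth, the Laplace transform turns convolutions into products, and its values for large real $s$ determine the function.

We need only the following properties of the flow.
\begin{description}
\item[(H1)] The fields $\vc A$, $\vc B$, $\vc M$ are bounded on $\mathcal D\times[0,\infty)$, with $|\vc B|\le L_B$ and $\|\vc M\|\le L_M$.
\item[(H2)] The fields $\vc A$, $\vc B$, $\vc M$ are continuous, and Lipschitz in $\vc y$ with a constant $\ell$ independent of $\tau$.
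\end{description}
The hypotheses with these names in \cite{LFH} concern derivatives of $\vc u$. Their (H1) implies ours, and their two hypotheses together imply our (H2). We use (H2) only in Section \ref{sec:global}.

Let $\psi$ be the continuous function whose Laplace transform is $1/(s+\kappa\sqrt s+1)$, and let $\phi=1-\psi*1$. These are the functions $\psi$ and $\phi$ of \cite{LFH}; we construct them in Theorem \ref{thm:kernel}. Our notion of solution is also that of \cite{LFH}.

\begin{definition}
Let $0<\delta\le\infty$. A pair $(\vc y,\vc w):[0,\delta)\to\mathcal D\times\mathbb R^n$ is a \emph{mild solution} of \eqref{eq:MR} if
\begin{equation}\label{eq:mild}
\vc y=\vc y_0+\epsilon\,[\vc w+\vc A]*1,\qquad
\vc w=\psi\,\vc w_0+\epsilon\,\psi*[-\vc M\vc w+\vc B]
\end{equation}
on $[0,\delta)$, the fields being evaluated at $(\vc y(\tau),\tau)$.
\end{definition}

Since $\psi$ is continuous and positive, the integrals in \eqref{eq:mild} exist only if both brackets are locally integrable. Every mild solution is therefore continuous.

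\section{Asymptotic behavior}
\subsection{The $\epsilon=0$ limit with arbitrary drag}
Fix $\kappa>0$. We set $\epsilon=0$ in \eqref{eq:MR}, but allow any real drag coefficient $c$ in place of $1$:
\begin{equation}\label{eq:relax}
\frac{\id w}{\id\tau}+\kappa\frac{\id^{1/2}w}{\id\tau^{1/2}}+c\,w=0,\qquad w(0)=1.
\end{equation}
The Laplace transform of the solution is $1/(s+\kappa\sqrt s+c)$. Without memory the solution would be $e^{-c\tau}$. To account for memory, we read this exponential on slower clocks. For each $x>0$, define the clock $r=r(\tau,x)\ge0$ by
\begin{equation}\label{eq:clock}
\tau=r+\frac{\kappa^2r^2}{4x^2},
\end{equation}
and denote its rate by $\dot r=\partial r/\partial\tau$. We average over the clocks with the Gaussian mean
\[
\avg{f}=\frac{2}{\sqrt\pi}\int_0^\infty f(x)\,e^{-x^2}\,\id x,\qquad \avg{1}=1,
\]
and define
\begin{equation}\label{eq:def}
\psi_c(\tau)=\avg{e^{-cr}\,\dot r},\qquad \phi_c(\tau)=\avg{e^{-cr}}.
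\end{equation}
Our subscript records the drag, whereas the subscript in \cite{LFH} records $\kappa$.

\begin{theorem}\label{thm:kernel}
For every real $c$, the following hold on $[0,\infty)$.
\begin{enumerate}
\item $\psi_c$ is continuous, $\psi_c(0)=1$, and $0<\psi_c\le\phi_c\le\max\{1,e^{-c\tau}\}$.
\item $c\,(\psi_c*1)=1-\phi_c$. If $c>0$, then $\phi_c(\tau)\to0$ as $\tau\to\infty$.
\item The Laplace transform of $\psi_c$ is $1/(s+\kappa\sqrt s+c)$ for $s>|c|$. In particular, $\psi_1=\psi$ and $\phi_1=\phi$.
\item $\psi_c=\psi+(1-c)\,\psi*\psi_c$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is in Appendix \ref{app:kernel}.
\end{proof}

\begin{remark}
Representing a relaxation function as an exponential at a random time is a known idea, called subordination. Beghin \cite{Be} develops it for fractional relaxation equations, with a Gaussian formula for the pure half-derivative, and Bazhlekova \cite{Ba} treats general memory kernels. In that language, $r(\tau,\cdot)$ has the law of the inverse of a $1/2$-stable subordinator with drift \cite{BD}. Parametrizing this law by the quadratic \eqref{eq:clock} lets us do without that theory.
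\end{remark}

\subsection{The $\epsilon>0$ case}
At worst, the term $-\epsilon\vc M\vc w$ in \eqref{eq:MR} cancels a fraction $\epsilon L_M$ of the drag, while $\epsilon\vc B$ pushes with constant strength $\epsilon L_B$. This suggests putting
\begin{equation}\label{eq:E}
q=\epsilon L_M,\qquad b=\epsilon L_B,\qquad c=1-q,\qquad E=|\vc w_0|\,\psi_c+b\,(\psi_c*1).
\end{equation}
The function $E$ is the speed of a particle with drag $c$, driven along a line by the constant force $b$. Property 4 of Theorem \ref{thm:kernel} reads $q\,\psi*\psi_c=\psi_c-\psi$, and hence
\begin{equation}\label{eq:Eid}
E=|\vc w_0|\,\psi+\psi*(qE+b).
\end{equation}
By \eqref{eq:mild}, the speed $|\vc w|$ satisfies the same relation with $\le$ in place of $=$. Comparing the two gives the main theorem. Its parts (i)--(iii) are the assertions of \cite[Theorem 3]{LFH}; the bound \eqref{eq:main}, the sum of the series and the middle term in (ii) are additions.

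\begin{theorem}\label{thm:main}
Suppose that (H1) holds and $\epsilon L_M<1$. With $c=1-\epsilon L_M$, every mild solution on $[0,\delta)$ satisfies
\begin{equation}\label{eq:main}
|\vc w(\tau)|\le E(\tau)=|\vc w_0|\,\psi_c(\tau)+\frac{\epsilon L_B}{1-\epsilon L_M}\,\big(1-\phi_c(\tau)\big),\qquad 0\le\tau<\delta.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] For $0\le\tau<\delta$,
\[
|\vc w(\tau)|\le|\vc w_0|\sum_{j=1}^\infty(\epsilon L_M)^{j-1}\psi^{*j}(\tau)+\epsilon L_B\big(1-\phi(\tau)\big)+\frac{\epsilon^2L_ML_B}{1-\epsilon L_M}.
\]
The series converges uniformly on $[0,\infty)$, and its sum is $\psi_c\le1$.
\item[(ii)] The relative velocity is bounded:
\[
\sup_{0\le\tau<\delta}|\vc w(\tau)|\le\max\Big\{|\vc w_0|,\frac{\epsilon L_B}{1-\epsilon L_M}\Big\}\le\frac{|\vc w_0|+\epsilon L_B}{1-\epsilon L_M}.
\]
\item[(iii)] For a solution with $\delta=\infty$,
\[
\limsup_{\tau\to\infty}|\vc w(\tau)|\le\frac{\epsilon L_B}{1-\epsilon L_M}.
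\]
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is in Appendix \ref{app:main}.
\end{proof}

Positive resolvent kernels and comparison with relaxation functions are familiar tools for Volterra and subdiffusion equations \cite{CN,VZ}. The instance needed here takes a few lines, and we prove it directly.

\subsection{Algebraic rate and sharpness}
Theorem \ref{thm:main} requires no decay rate for the kernel. Since the series has been summed, however, one computation gives the rate of the kernel and of the whole envelope.

\begin{prop}\label{prop:rate}
For fixed $c>0$ and $\tau\to\infty$,
\[
\psi_c(\tau)=\frac{\kappa}{2\sqrt\pi\,c^2}\,\tau^{-3/2}+\mathcal O(\tau^{-5/2}),\qquad
\phi_c(\tau)=\frac{\kappa}{\sqrt\pi\,c}\,\tau^{-1/2}+\mathcal O(\tau^{-3/2}).
\]
\end{prop}
\begin{proof}
The proof is in Appendix \ref{app:rate}.
\end{proof}

These rates are known for the linear equation \eqref{eq:relax}; see \cite{GM,LFH,PVG}. Through \eqref{eq:main} they pass to every flow covered by Theorem \ref{thm:main}: the distance from $\vc w(\tau)$ to the ball of radius $\epsilon L_B/(1-\epsilon L_M)$ about the origin is at most $|\vc w_0|\psi_c(\tau)=\mathcal O(\tau^{-3/2})$.

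Sharpness was tested numerically in \cite{LFH}. It can also be seen exactly. Take a neutrally buoyant particle ($R=2/3$) in the strain flow $\vc u=(-x_1,x_2)$ on the unit disc, with $\epsilon<1$. Then $\vc B=0$ and $\vc M=\operatorname{diag}(-1,1)$, so we may take $L_B=0$ and $L_M=1$. Let $\vc y_0=0$ and $\vc w_0=(\alpha,0)$ with $0<\alpha<1$. By \eqref{eq:Eid}, a mild solution is given by
\[
\vc w=(\alpha\psi_{1-\epsilon},0),\qquad \vc y=(y_1,0),\qquad \frac{\id y_1}{\id\tau}=\epsilon\,(\alpha\psi_{1-\epsilon}-y_1).
\]
The particle stays in the disc, because $0\le y_1\le\alpha$. For this solution, \eqref{eq:main} and (i) are equalities at all times.

\section{Global existence and uniqueness}\label{sec:global}
Identity \eqref{eq:Eid} also says that the right-hand side of \eqref{eq:mild} preserves the inequality $|\vc w|\le E$, whether or not $(\vc y,\vc w)$ is a solution. We can therefore apply the contraction principle on a time interval of any length, using the weighted norm of Bielecki \cite{Bi}. The result contains \cite[Theorem 4]{LFH}, which assumes $\epsilon L_M<1$. That theorem lets positions range over $\mathbb R^n$, and accordingly we take $\mathcal D=\mathbb R^n$; in a smaller domain the particle could reach the boundary.

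\begin{theorem}\label{thm:global}
Suppose that (H1) and (H2) hold with $\mathcal D=\mathbb R^n$. For every $\epsilon>0$ and every $(\vc y_0,\vc w_0)\in\mathbb R^{2n}$, equation \eqref{eq:MR} has exactly one mild solution on $[0,\infty)$, and this solution is continuous.
\end{theorem}
\begin{proof}
Theorem \ref{thm:kernel} holds for all real $c$. So, for every $\epsilon$, the function $E$ in \eqref{eq:E} is continuous and nonnegative and satisfies \eqref{eq:Eid}. Fix $T>0$ and put $K=\max_{[0,T]}E$. For $\vc z=(\vc y,\vc w)$ in $C=C([0,T];\mathbb R^{2n})$, let $\vc F\vc z\in C$ be the pair of right-hand sides in \eqref{eq:mild}. The set
\[
X=\{\vc z\in C:\ |\vc w|\le E\text{ on }[0,T]\}
\]
is closed and nonempty. If $\vc z\in X$, the second component of $\vc F\vc z$ has norm at most $|\vc w_0|\psi+\psi*(qE+b)=E$. Thus $\vc F(X)\subseteq X$.

Let $\vc z_1\in X$ and $\vc z_2\in C$. Since $|\vc w_1|\le K$,
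\[
|\vc M(\vc y_1,\tau)\vc w_1-\vc M(\vc y_2,\tau)\vc w_2|\le \ell K\,|\vc y_1-\vc y_2|+L_M\,|\vc w_1-\vc w_2|.
\]
Write $|\vc z|_1=|\vc y|+|\vc w|$ and $\Lambda=\epsilon\,(1+L_M+2\ell+\ell K)$. Using $0<\psi\le1$, we obtain
\[
|\vc F\vc z_1-\vc F\vc z_2|_1(\tau)\le\Lambda\int_0^\tau|\vc z_1-\vc z_2|_1(s)\,\id s .
\]
In the complete norm $\|\vc z\|_\Lambda=\max_{[0,T]}e^{-2\Lambda\tau}|\vc z(\tau)|_1$, this gives
\[
\|\vc F\vc z_1-\vc F\vc z_2\|_\Lambda\le\tfrac12\,\|\vc z_1-\vc z_2\|_\Lambda .
\]
Hence $\vc F$ has a fixed point in $X$. Because $\vc z_2$ was allowed to range over all of $C$, there is no other fixed point in $C$. The solutions for different $T$ therefore agree where both are defined, and together they form the unique mild solution on $[0,\infty)$.
\end{proof}

\section{Summary and discussion}
We have derived the bounds of Langlois, Farazmand and Haller from two observations. Relaxation with memory is an average of exponential relaxations on slowed clocks. A general flow can do no more to the relative speed than lower the drag from $1$ to $1-\epsilon L_M$ and add a constant force $\epsilon L_B$.

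The first observation replaces the Mittag-Leffler functions, the case distinction in $\kappa$ and the appeal to complete monotonicity. The second replaces the resolvent form of Gronwall's inequality and the analysis of the resulting series. It also supplies an invariant set for Picard iteration, so that global existence needs no local theory, compactness or continuation.

Subordination, comparison and weighted norms are all classical. Our contribution is to combine them into a direct proof for the MR equation, which yields the closed envelope \eqref{eq:main} and its decay rate along the way. Like \cite{LFH}, we have assumed bounded coefficients and worked with mild solutions. Unbounded coefficients and the differentiability of solutions are treated in \cite{CS}.

\begin{appendices}
\section{Proof of Theorem \ref{thm:kernel}}\label{app:kernel}
For fixed $x$, equation \eqref{eq:clock} makes $\tau\mapsto r$ a smooth increasing bijection of $[0,\infty)$, with
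\[
0\le r\le\tau,\qquad \dot r=\Big(1+\frac{\kappa^2r}{2x^2}\Big)^{-1}\in(0,1],\qquad \dot r(0,x)=1 .
\]
This gives property 1, the continuity by dominated convergence. Averaging the identity $c\int_0^\tau e^{-cr}\dot r\,\id\tau'=1-e^{-cr(\tau,x)}$ gives the first half of property 2. The second half follows by dominated convergence, since $r\to\infty$ as $\tau\to\infty$.

For property 3 we use the classical integral
\begin{equation}\label{eq:gauss}
G(\beta):=\avg{e^{-\beta^2/(4x^2)}}=e^{-\beta},\qquad \beta\ge0 .
\end{equation}
To verify it, differentiate at $\beta>0$ and substitute $x\mapsto\beta/(2x)$:
\[
G'(\beta)=-\frac{2}{\sqrt\pi}\int_0^\infty e^{-x^2-\beta^2/(4x^2)}\,\frac{\beta\,\id x}{2x^2}=-G(\beta).
\]
Since $G$ is continuous at $0$ and $G(0)=1$, \eqref{eq:gauss} follows.

Now change variables from $\tau$ to $r$ on each clock. All integrands are positive, so the order of integration is immaterial, and \eqref{eq:gauss} with $\beta=\kappa r\sqrt s$ gives
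\[
\int_0^\infty e^{-s\tau}\psi_c(\tau)\,\id\tau
=\int_0^\infty e^{-(s+c)r}\avg{e^{-s\kappa^2r^2/(4x^2)}}\id r
=\int_0^\infty e^{-(s+c+\kappa\sqrt s)\,r}\,\id r
=\frac{1}{s+\kappa\sqrt s+c}.
\]
Thus $\psi_1=\psi$, and then $\phi_1=\phi$ by property 2. This proves property 3.

Finally, the two sides of property 4 are continuous and of at most exponential growth. They have the same Laplace transform because, with $p=s+\kappa\sqrt s$,
\[
\frac1{p+c}=\frac1{p+1}+\frac{1-c}{(p+1)(p+c)} .
\]
They are therefore equal. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
We use the notation \eqref{eq:E}, now with $0\le q<1$ and $c>0$. Properties 1--4 are those of Theorem \ref{thm:kernel}. Since $\psi>0$ and $\psi*1=1-\phi\le1$, for a continuous function $f$ and a constant $D\ge0$ we have
\begin{equation}\label{eq:avg}
f\le D\ \text{ on }[0,T]\quad\Longrightarrow\quad\psi*f\le D\ \text{ on }[0,T].
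\end{equation}

\emph{The bound \eqref{eq:main}.} Taking norms in \eqref{eq:mild} gives $|\vc w|\le|\vc w_0|\psi+\psi*(q|\vc w|+b)$. Subtracting \eqref{eq:Eid}, we find that the continuous function $d=|\vc w|-E$ satisfies
\[
d\le q\,\psi*d,\qquad d(0)=0 .
\]
For $T<\delta$, let $D=\max_{[0,T]}d\ge0$. By \eqref{eq:avg} we have $D\le qD$, so $D=0$. Hence $|\vc w|\le E$. The expression for $E$ in \eqref{eq:main} comes from property 2.

\emph{Part (i).} Iterating property 4 gives
\[
\psi_c=\sum_{j=1}^Nq^{j-1}\psi^{*j}+q^N\psi^{*N}*\psi_c .
\]
By \eqref{eq:avg} and $0<\psi_c\le1$, the last term lies between $0$ and $q^N$. So the series converges uniformly to $\psi_c$. Next, $\psi_c*1\le1/c$ by property 2, so property 4 and \eqref{eq:avg} give
\[
\psi_c*1=\psi*1+q\,\psi*(\psi_c*1)\le1-\phi+\frac qc .
\]
Therefore $E\le|\vc w_0|\psi_c+b(1-\phi)+qb/c$, which is the bound in (i).

\emph{Parts (ii) and (iii).} Since $\psi_c\le\phi_c$, the bound \eqref{eq:main} implies
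\[
|\vc w|\le\phi_c\,|\vc w_0|+(1-\phi_c)\,\frac bc .
\]
As $0<\phi_c\le1$, the right-hand side is at most $\max\{|\vc w_0|,b/c\}\le(|\vc w_0|+b)/c$. As $\phi_c\to0$, it tends to $b/c$. \qed

\section{Proof of Proposition \ref{prop:rate}}\label{app:rate}
Fix $\tau>0$. The clocks with $r>\tau/2$ contribute at most $e^{-c\tau/2}$ to $\psi_c(\tau)$ in \eqref{eq:def}. For the others we use $r$ instead of $x$ as the variable of integration. By \eqref{eq:clock},
\[
x=\frac{\kappa r}{2\sqrt{\tau-r}},\qquad \id x=\frac{\kappa\,(2\tau-r)}{4(\tau-r)^{3/2}}\,\id r,\qquad \dot r=\frac{r}{2\tau-r},
\]
and so
\[
\psi_c(\tau)=\frac{\kappa\,\tau^{-3/2}}{2\sqrt\pi}\int_0^{\tau/2}re^{-cr}
\left[\Big(1-\frac r\tau\Big)^{-3/2}\exp\Big(-\frac{\kappa^2r^2}{4(\tau-r)}\Big)\right]\id r+\mathcal O(e^{-c\tau/2}).
\]
By the mean value theorem, the bracket equals $1+\mathcal O\big((r+r^2)/\tau\big)$, uniformly for $0\le r\le\tau/2$. The integral is therefore $c^{-2}+\mathcal O(1/\tau)$, which proves the first expansion. The second follows by integration, since $\phi_c(\tau)=c\int_\tau^\infty\psi_c(s)\,\id s$ by property 2 of Theorem \ref{thm:kernel}. \qed
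\end{appendices}

\end{document}
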